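# A one-sided local systolic inequality for Zoll contact forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zoll contact forms are known to be local maximisers of the systolic ratio in the $C^2$-topology, but not in the $C^1$-topology. We prove, in every dimension, that the second derivatives of the perturbation need be neither small nor bounded. It suffices that the conformal factor be $C^0$-close to $1$ and that its Hessian obey an explicit one-sided bound. As a consequence, Viterbo's inequality holds for uniformly convex, centrally symmetric bodies, smooth or not, that are Hausdorff-close to a ball.

## 1. Introduction

Let $\Sigma$ be a closed connected manifold of dimension $2n+1\ge3$. For a contact form $\alpha$ put
$$\operatorname{Vol}(\alpha)=\int_\Sigma\alpha\wedge d\alpha^n,\qquad \rho_{\rm sys}(\alpha)=\frac{T_{\min}(\alpha)^{n+1}}{\operatorname{Vol}(\alpha)},$$
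where $T_{\min}$ is the least period of a closed Reeb orbit. A contact form is *Zoll* if its Reeb flow is a free circle action.

### Known results

Álvarez Paiva and Balacheff [APB] showed that the Zoll forms are the critical points of $\rho_{\rm sys}$. Local maximality in the $C^3$-topology was proved on $S^3$ by Abbondandolo, Bramham, Hryniewicz and Salomão [ABHS]. Benedetti and Kang [BK] proved it on all three-manifolds, together with a reverse ("diastolic") inequality. Abbondandolo and Benedetti [AB] proved it in all dimensions, and Sanjay [Sa] extended their theorem to odd-symplectic forms.

The best result known to me is due to Abbondandolo, Benedetti and Edtmair [ABE, Corollary 1 and Proposition 3]: Zoll forms are $C^2$-local maximisers, and they are never $C^1$-local maximisers.

For a convex body $\Omega\subset\mathbb R^{2n+2}$, the corresponding inequality is Viterbo's inequality for the Ekeland–Hofer–Zehnder capacity:
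$$c_{\rm EHZ}(\Omega)^{n+1}\le (n+1)!\operatorname{vol}(\Omega).\tag{V}$$
It fails in general, by Haim-Kislev and Ostrover [HO]. It is open for centrally symmetric bodies; Chaidez and Tanny [CT] recently proved it in $\mathbb R^4$ under quaternion-group symmetry. By [ABE], it holds on a $C^2$-neighbourhood of the ball.

### New results

Let $\alpha_0$ be Zoll with period $T_0$ and Reeb field $R_0$. Choose a complex structure $J_\xi$ on $\xi=\ker\alpha_0$ that is compatible with $d\alpha_0$ and invariant under the Reeb flow. Let $g_\xi=d\alpha_0(\cdot,J_\xi\cdot)$, extended to $T\Sigma$ with kernel $\mathbb RR_0$. Hessians are taken with respect to any fixed Riemannian metric.

**Theorem 1.** *For every $\kappa\in[0,\pi)$ and $\Lambda\ge0$ there is $\delta_0>0$ with the following property. Put*
$$\mathcal Q=\frac{\kappa}{T_0}\,g_\xi+\Lambda\,\alpha_0\otimes\alpha_0,$$
*and let $\alpha=f\alpha_0$, where $f$ is smooth and $\|f-1\|_{C^0}<\delta_0$.*

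*(a) If $\nabla^2f\le\mathcal Q$, then $\alpha$ has a simple closed Reeb orbit, freely homotopic to the orbits of $\alpha_0$, whose period $T$ satisfies*
$$T^{n+1}/\operatorname{Vol}(\alpha)\le\rho_{\rm sys}(\alpha_0).$$
*In particular $\rho_{\rm sys}(\alpha)\le\rho_{\rm sys}(\alpha_0)$.*

*(b) If $\nabla^2f\ge-\mathcal Q$, then $\alpha$ has such an orbit with $T^{n+1}/\operatorname{Vol}(\alpha)\ge\rho_{\rm sys}(\alpha_0)$.*

*In both cases the inequality is strict if $\alpha$ is not Zoll, and is an equality if $\alpha$ is Zoll.*

**Corollary 2.** *For every $n\ge1$ and $R>1$ there is $\delta_0>0$ with the following property. Let $\Omega\subset\mathbb R^{2n+2}$ be an intersection of closed balls of radius $R$, at Hausdorff distance less than $\delta_0$ from the unit ball. If $\Omega=-\Omega$, or if $R<2$, then (V) holds.*

The hypothesis of (a) holds on a $C^2$-neighbourhood of $f=1$, so Theorem 1 contains the inequality of [ABE] for forms defining $\xi$. It also allows Hessians whose positive part has a definite size and whose negative part is arbitrarily large. The linearised Reeb flow is then subject to no uniform bound, whereas the proofs cited above use that it is close to the Zoll one. The bodies in Corollary 2 may have edges and corners.

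Theorem 1 also contains the main theorem of [BK]. By [BK, Lemmas 3.1 and 3.2], one may assume there that $\alpha-\alpha_0$ and $d\alpha-d\alpha_0$ are both $C^2$-small. The Gray isotopy of the linear path is then $C^2$-small and brings $\alpha$ to $f\alpha_0$ with $f$ $C^2$-close to $1$.

Some second-order hypothesis is necessary, by the $C^1$ counterexample of [ABE]. I do not know whether the constant $\pi$ is optimal, or whether $\delta_0$ in Corollary 2 can be taken independent of $R$.

### Method

In a rotating frame near a fibre, the Reeb flow is generated by a convex Hamiltonian. The Hamilton–Jacobi equation for Poincaré's midpoint generating function is then convex in the momentum, and for $\kappa<\pi$ it has a convex viscosity solution (§3). This solution need not generate the Reeb flow, but it produces a local Zoll form lying below $\alpha$ (§5). The local Zoll forms do not agree on overlaps. We show that the resulting volume error is negligible compared with the volume gained (§6).

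Hamilton–Jacobi equations for generating functions appear in [ABHS, BK], comparison with a smaller Zoll form in [Ed, ABE], and transgression formulas for the volume in [BK2]. The control problem in §3 is a version of Clarke duality [Cl]. The mollification in §6 follows the commutator estimate of [CET].

## 2. Charts and arcs

Rescale $\alpha_0$ so that $T_0=1$. Let $\phi_0^t$ be its Reeb flow and $\mathfrak p:\Sigma\to M$ the quotient map. Until §7 we assume the hypothesis of (a).

It suffices to take a sequence of such functions $f$ converging uniformly to $1$ and to prove the conclusion for all late terms. We suppress the index. The symbol $o(1)$ denotes a quantity tending to zero along the sequence, uniformly in all other variables. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are independent of the index and of the parameter $b$ introduced in §4.

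Along unit-speed geodesics $f''\le C$. Hence $|df|^2\lesssim\|f-1\|_{C^0}=o(1)$.

On $\mathbb R^{2n}=\mathbb C^n$ write $J=i$, $\omega(x,x')=Jx\cdot x'$ and $\lambda(x)=\frac12\omega(x,dx)$. Put $S^1=\mathbb R/\mathbb Z$. Fix numbers
$$\kappa<\kappa_1<k<\beta<\pi,\qquad a=\beta-k,\qquad q=\tan(\beta/2).$$

By Darboux's theorem on $M$, each fibre has a neighbourhood with *standard coordinates* $(w,\theta)\in\{|w|<6\ell\}\times S^1$ in which $\alpha_0=\lambda(w)+d\theta$ and $g_\xi=|dw|^2$ at $w=0$. For $\ell$ small, $\mathcal Q\le\kappa_1|dw|^2$ on the slices $\theta=\text{const}$. Put $N^t=\{|w|\le t\ell\}$. Fix finitely many such charts for which the interiors of the *cores* $N^1$ cover $\Sigma$. Subscripts $i,j$ refer to these charts.

The *adapted coordinates* are $(x,\theta)$, where $x=\sqrt f\,w$. They differ from the standard ones by $o(1)$ in $C^1$. In these coordinates
$$\alpha=\lambda(x)+(1-H)\,d\theta,\qquad H(x,\theta)=1-f(w,\theta).$$
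Differentiating $1-H=f\big(x(1-H)^{-1/2},\theta\big)$ twice along a unit-speed line in $x$ gives $-(1+o(1))H''\le\kappa_1+o(1)$.

Multiply $H$ by a fixed cutoff with values in $[0,1]$, equal to $1$ for $|x|\le5\ell$. This gives a compactly supported function on $\mathbb R^{2n}\times S^1$ with
$$\|H\|_{C^1}=o(1),\qquad \nabla^2H\ge-\kappa_1-o(1).$$
From now on $\nabla$ refers only to the variable in $\mathbb R^{2n}$. Where the cutoff equals $1$, the Reeb field is
$$R_\alpha=(1+o(1))X,\qquad X=\partial_\theta+J\nabla H.$$

The *arc* of $z=(x_0,\theta_0)\in N^4$ is the solution of $\dot x=J\nabla H$ on $[\theta_0,\theta_0+1]$ with $x(\theta_0)=x_0$. Close it by the straight chord in the slice $\theta=\theta_0$, and put
$$v(z)=x(\theta_0+1)-x_0,\qquad \mathcal A(z)=\oint(H\,d\theta-\lambda)=1-\oint\alpha .$$
Both quantities are $o(1)$.

**Lemma 3.** *For $z\in N_i^4\cap N_j^4$, the two arcs of $z$ differ by a piece of Reeb orbit of length $O(|v_i|)$. Moreover,*
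$$|v_i|\asymp|v_j|,\qquad \mathcal A_i-\mathcal A_j=o(1)|v_i|^2 .$$

*Proof.* Both arcs follow the Reeb orbit of $z$ for time $1+o(1)$. At the end of the $i$-arc, $\theta_j$ differs from $\theta_j(z)$ by $O(|v_i|)$. Since $d\theta_j(R_\alpha)=1+o(1)$, the first claim follows. So does $|v_j|\lesssim|v_i|$, and the reverse bound holds by symmetry.

The two loops differ by a triangle of perimeter $O(|v_i|)$. Project it to the $x$-space of chart $i$. Its Reeb side has length $o(1)|v_i|$, and one side issuing from $z$ is straight. The other side issuing from $z$, parametrised on $[0,1]$, has constant velocity up to $o(1)|v_i|$, because the transition maps converge in $C^1$ to a fixed smooth map. Thus $\oint\lambda=o(1)|v_i|^2$ on the triangle. The same bound holds for $\oint(1-H)d\theta$, since $dH=o(1)$. ∎

## 3. A convex generating function

Fix a chart and an initial slice, which we label $\theta=0$. All estimates are uniform in this choice. For $t=\theta\in[0,1]$ put
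$$\hat x=e^{(a+kt)J}x,\qquad F_t(\hat x)=H(x,t)+\tfrac k2|x|^2,\qquad Q_t(m)=\tan\!\big(\tfrac{a+kt}2\big)|m|^2 .$$
Then $F_t$ is uniformly convex, and
$$\lambda(x)-H\,dt=\lambda(\hat x)-F_t\,dt.\tag{1}$$

Let $F_t^*$ be the Legendre transform of $F_t$. For a control $g\in L^2([0,1],\mathbb R^{2n})$, let
$$L_t(m)=g(t)\cdot m-F_t^*(g(t))$$
be the supporting affine function of $F_t$ with slope $g(t)$. A *controlled path* $(\mu,p,V)$ is a solution of
$$\dot\mu=\tfrac12Jg,\qquad \dot p=g,\qquad \dot V=L_t(\mu),$$
with $p(0)=\nabla Q_0(\mu(0))$ and $V(0)=Q_0(\mu(0))$. Define
$$S_t(m)=\sup\{V(t):\mu(t)=m\},\qquad D=Q_1-S_1 .$$
Translating $\mu$ by a constant $h$, with $g$ fixed, changes $V(t)$ by $p(t)\cdot h+Q_0(h)$. Hence $S_t-Q_0$ is a supremum of affine functions, and every controlled path satisfies
$$S_t(\mu(t)+h)\ge V(t)+p(t)\cdot h+Q_0(h).\tag{2}$$

Along a controlled path, $y=\mu-\frac12Jp$ is constant. The point $P=\mu+\frac12Jp$ satisfies $\dot P=Jg$ and $P(0)=e^{aJ}y$. Write $P(t)=\hat x(t)$. Then $x(t)$ is the orbit starting at $y$ of the Hamiltonian
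$$H^g(x,t)=L_t(\hat x)-\tfrac k2|x|^2 .$$
Let $v^g$ and $\mathcal A^g$ be its displacement and its chord-closed action for $H^g$. We claim that
$$\begin{aligned}V(1)-Q_1(\mu(1))&=\mathcal A^g-\tfrac q4|v^g|^2,\\ p(1)-\nabla Q_1(\mu(1))&=(q-J)v^g.\end{aligned}\tag{3}$$
Indeed, $\frac12\mu\cdot p-V$ vanishes at $t=0$ and has derivative $\frac12\omega(P,\dot P)-L_t(P)$. Also $\mu\cdot p=\omega(y,P)$. Using (1) for $H^g$, we get
$$V(1)=\mathcal A^g+\tfrac12\omega(y,P(1))-\tfrac12\omega(y,x(1)).$$
Now substitute $P(1)=e^{\beta J}x(1)$, $\mu(1)=\frac12(y+P(1))$ and $p(1)=-J(P(1)-y)$. The identities $q\sin\beta=1-\cos\beta$ and $\sin\beta-q\cos\beta=q$ give (3).

Every orbit $x(t)$ of $H$ comes from a controlled path: take $g=\nabla F_t(\hat x(t))$ and $y=x(0)$. In that case $v^g=v$ and $\mathcal A^g=\mathcal A$.

**Lemma 4.**

1. *The supremum defining $S_t(m)$ is attained by a path coming from an orbit of $H$.*
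2. *We have $S_0=Q_0$, and $S_t-Q_0$ is convex. Moreover $S_t-Q_t=o(1)$, and all subgradients of $S_t$ are within $o(1)$ of $\nabla Q_t$.*
3. *The function $S$ is locally Lipschitz, and $\partial_tS=F_t(m+\frac12J\nabla S)$ almost everywhere.*

*Proof.* Let $k\le k'<\pi-a$, and define $Q'$ like $Q$ with $k'$ in place of $k$. With $P'=\mu+\frac12J\nabla Q'_t(\mu)$ we have
$$\frac d{dt}Q'_t(\mu)=\frac{k'}2|P'|^2-g\cdot P'+g\cdot\mu\ \ge\ g\cdot\mu-\frac{|g|^2}{2k'},$$
with equality when $g=k'P'$. Also $\big|F_t^*(g)-|g|^2/2k\big|\le\|H\|_{C^0}$.

Taking $k'=k$ gives $|S_t-Q_t|\le\|H\|_{C^0}$. Convexity then gives the bound on subgradients, proving item 2.

Taking $k'>k$ gives $V(t)\le Q'_t(m)+\|H\|_{C^0}-c\int_0^t|g|^2$. With $\mu(t)=m$ fixed, $\mu$ depends compactly on $g$, and $F^*$ is convex. So $V(t)$ is weakly upper semicontinuous in $g$, and a maximiser exists. The first variation of $V(t)$ in the direction $g_1$ is
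$$\int_0^t g_1\cdot\big(P-\nabla F^*(g)\big).$$
Thus a maximiser has $g=\nabla F(P)$, proving item 1.

These facts also show that maximising controls are continuous, and bounded locally uniformly in $m$. For $t<t'$, concatenation of controls gives
$$S_{t'}(\mu(t'))\ge S_t(\mu(t))+\int_t^{t'}L(\mu),$$
with equality along maximisers. Together with the local Lipschitz bound in $m$, this shows that $S$ is locally Lipschitz. At a point of differentiability it gives
$$\partial_tS\ge g\cdot(m+\tfrac12J\nabla S)-F_t^*(g)$$
for every vector $g$, with equality for one of them. This proves item 3. ∎

For a maximiser with $\mu(1)=m$, the vector $p(1)$ is a subgradient of $S_1$, by (2). So Lemma 4 and (3) give, for every $m$, an orbit of $H$ with
$$x(0)=m-\tfrac12J\nabla Q_1(m)+o(1),\qquad D(m)=-\mathcal A+\tfrac q4|v|^2.\tag{4}$$

**Proposition 5.** *Let $\mathcal A_*=\max_i\max_{N_i^1}\mathcal A_i$. In every chart,*
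$$\mathcal A(z)+\frac{|v(z)|^2}{4q}\le\mathcal A_*\qquad\text{for all }z\in N^3 .$$

*Proof.* Use the slice through $z$ as the initial slice. Apply (2) and (3) to the arc of $z$, with $h=(q-J)v/2q$ and $m=\mu(1)+h$. This gives
$$-D(m)\ge\mathcal A(z)+|v(z)|^2/4q .$$
By (4), $-D(m)=\mathcal A(z')-\frac q4|v(z')|^2$ for some $z'$ within $o(1)$ of $z$. The point $z'$ lies in some core $N_j^1$. By Lemma 3, the last expression is at most $\mathcal A_j(z')\le\mathcal A_*$. ∎

At a point realising $\mathcal A_*$ we get $v=0$. This is a closed Reeb orbit of period $T=1-\mathcal A_*=1+o(1)$. It is a graph over the $\theta$-circle, so it is simple and homotopic to a fibre. It is the orbit of Theorem 1.

Replace $\alpha$ by $\alpha/T$. This multiplies the Hessian bound by $1+o(1)$, which is harmless. It dilates the adapted coordinates and leaves the chord-closed loops in $\Sigma$ unchanged. So we may assume $T=1$ and $\mathcal A_*=0$, and we must prove $\operatorname{Vol}(\alpha)\ge\operatorname{Vol}(\alpha_0)$.

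On $N^3$ define $s=\sqrt{-\mathcal A}$. Proposition 5 and Lemma 3 give
$$|v|\lesssim s,\qquad s_i\asymp s_j.\tag{5}$$
By (4), $D(m)\ge0$ whenever $|m-\frac12J\nabla Q_1(m)|\le\frac52\ell$. From now on, the initial slice $\theta=0$ is fixed in each chart.

## 4. Estimates near almost minimal arcs

Regard the arc of $z$ as a right-continuous function $\gamma_z:S^1\to\mathbb R^{2n}$ with one jump, of size $|v(z)|$.

**Lemma 6.** *Let $z$ lie within $o(1)$ of $N^2$, and let $\delta>0$ satisfy $s(z)\le\delta=o(1)$. Put $\gamma=\gamma_z$. Consider the controlled path with $g=\nabla F_t(\hat\gamma(t))$ and $y=\gamma(0)$. For every fixed $K$, for $t\in[0,1]$, and for $|h|\le K\delta$, the following hold, with gradients taken wherever they exist.*

1. $|P(t)-\hat\gamma(t)|\lesssim\delta$ *and* $|\nabla S_t(\mu(t)+h)-p(t)|\lesssim\delta$.
2. $0\le D(\mu(1)+h)\lesssim\delta^2$ *and* $|\nabla D(\mu(1)+h)|\lesssim\delta$.
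3. $\displaystyle\int_0^1\operatorname*{osc}_{B(\gamma(t),K\delta)}\nabla H(\cdot,t)\,dt\lesssim\delta$.

*Proof.* The difference $P-\hat\gamma$ vanishes before the jump. After the jump it is a constant of length $|v(z)|\lesssim\delta$. So, writing $P=\hat x$, the difference $x-\gamma$ has supremum and total variation $O(\delta)$, and $|v^g|\lesssim\delta$.

Along $\gamma$, the functions $H^g$ and $H$ agree to first order in $x$. Expand the action of the quadratic Hamiltonian $H^g$ about the chord-closed loop $\gamma$. The linear term vanishes except on the chord, where it is $O(\delta^2)$. The quadratic term is $O(\delta^2)$. Hence $\mathcal A^g=\mathcal A(z)+O(\delta^2)=O(\delta^2)$.

Consider the convex functions
$$W_t(h)=S_t(\mu(t)+h)-V(t)-p(t)\cdot h .$$
By (3),
$$W_1(h)+D(\mu(1)+h)=O(\delta^2+|h|^2).$$
By Lemma 4, almost everywhere,
$$\partial_tW_t(h)=(F_t-L_t)\big(P(t)+h+\tfrac12J\nabla W_t(h)\big)\ge0.\tag{6}$$
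Using also (2) and $D\ge0$, we obtain, for $h$ in a ball of fixed radius,
$$Q_0(h)\le W_t(h)\le W_1(h)\le C_0(\delta^2+|h|^2).\tag{7}$$
Convexity gives $|\nabla W_t(h)|\lesssim\delta$ for $|h|\le K\delta$. Together with (3), this proves items 1 and 2.

For item 3, let $\mathcal M(t)$ be the maximum of the nonnegative convex function $F_t-L_t$ on the closed ball $B(\hat\gamma(t),2K\delta)$. It is attained at $\hat\gamma(t)+2K\delta\,\mathbf e$ for some unit vector $\mathbf e$, and the gradient there is a nonnegative multiple of $\mathbf e$. Therefore $F_t-L_t\ge\mathcal M(t)$ on the half-space
$$\{m:(m-\hat\gamma(t))\cdot\mathbf e\ge2K\delta\}.$$

Let $h=-K'\delta J\mathbf e+h'$, with $|h'|\le\delta$ and $K'>1$. Then $h\cdot\mathbf e\ge-\delta$. By convexity and (7),
$$\begin{aligned}J\nabla W_t(h)\cdot\mathbf e&=\frac{\nabla W_t(h)\cdot(h-h')}{K'\delta}\ge\frac{W_t(h)-W_t(h')}{K'\delta}\\&\ge\frac{\tan(a/2)(K'-1)^2-2C_0}{K'}\,\delta .\end{aligned}$$
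For a sufficiently large constant $K'$, the argument of $F_t-L_t$ in (6) therefore lies in the half-space. So $\partial_tW_t\ge\mathcal M(t)$ almost everywhere on a ball of radius $\delta$ inside $B(0,(K'+1)\delta)$. Since $\partial_tW\ge0$,
$$\int_0^1\mathcal M(t)\,dt\lesssim\delta^{-2n}\int_{|h|\le(K'+1)\delta}(W_1-W_0)\,dh\lesssim\delta^2 .$$
By convexity, $|\nabla(F_t-L_t)|\le\mathcal M(t)/(K\delta)$ on $B(\hat\gamma(t),K\delta)$. The term $\frac k2|x|^2$ contributes $O(\delta)$ to the oscillation of the gradient. This proves item 3. ∎

We next measure how far a point is from lying on a closed orbit of period $1$. For the arc $x(\theta)$ of $z=(x_0,\theta_0)$, let
$$\gamma_z^\circ(\theta)=x(\theta)-(\theta-\theta_0)v(z),\qquad \theta\in[\theta_0,\theta_0+1].$$
This is a closed Lipschitz loop. Let $0<b\le o(1)$ be a parameter; in the end we let $b\to0$ with $f$ fixed. Define
$$r(x,\theta)=b+\min_{z\in N^3}\big(s(z)+|x-\gamma_z^\circ(\theta)|\big),$$
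$$E(x,\theta)=r+\operatorname*{osc}_{B(x,K_0r)}\nabla H(\cdot,\theta).$$
Here $K_0$ is a large constant. It is required to exceed finitely many constants that do not depend on it. Both functions are continuous, and $b\le r\le E=o(1)$ on $N^2$.

**Lemma 7.**

1. *On $N^2$, the function $r$ is uniformly Lipschitz, and $|Xr|\lesssim E$ almost everywhere.*
2. *On $N_i^2\cap N_j^2$ we have $r_i\asymp r_j$.*
3. *Let $z,\delta$ be as in Lemma 6, with $\delta\ge b$. Along any curve $(x(\theta),\theta)$ with $|x-\gamma_z|\lesssim\delta$, we have $r\lesssim\delta$ and $\int E\,d\theta\lesssim\delta$.*

*Proof.* The function $r$ is a minimum of uniformly Lipschitz functions. At a point of differentiability with minimiser $z$, compare $r$ with the function belonging to $z$, in both directions along $X$. This gives
$$|Xr|\le\max_\pm|\nabla H(x,\theta)-\nabla H(\gamma_z(\theta\pm),\theta)|+|v(z)|.$$
Since $|x-\gamma_z(\theta\pm)|+|v(z)|\lesssim r$, item 1 follows.

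If $z$ is a minimiser for $r_i$ at a point, its $i$-arc passes within $O(r_i)$ of that point. By Lemma 3 and (5), so does its $j$-arc, and $s_j(z)\lesssim r_i$. This proves item 2.

Item 3 follows from the definition of $r$ and Lemma 6(3). ∎

## 5. Local Zoll forms

**Proposition 8.** *In each chart there are Lipschitz maps $Y:N^2\to\mathbb R^{2n}$ and $\sigma:N^2\to\mathbb R$, and a bounded function $u$, all smooth in $x$, with the following properties.*

1. $\lambda(Y)+d\sigma=\lambda(x)-(H+u)d\theta$ *and* $\partial_\theta Y=-\partial_xY\,J\nabla(H+u)$ *for almost every $\theta$.*
2. $Y=x+o(1)$, $\sigma=o(1)$ *and* $|\partial_xY|\lesssim1$. *On the slice $\theta=0$, $Y=x$ and $\sigma=0$.*
3. $u\ge cr^2-Cb^2$. *Moreover, $|u(x',\theta)|\lesssim (rE)(x,\theta)$ whenever $|x'-x|\le r(x,\theta)$.*
4. *For each $\zeta\in N^2$ there is a point $\zeta_0$ on the slice $\theta=0$, with $s(\zeta_0)\lesssim r(\zeta)$, whose arc passes within $O(r(\zeta))$ of $\zeta$.*
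5. $\int_{N^{3/2}}rE\lesssim\int_{N^2}r^2$.

*Proof.* **Construction.** Let $\langle\cdot\rangle$ denote averaging over $h$ against a fixed smooth even probability density supported in the unit ball. Put
$$S_t^b(m)=Q_0(m)+\langle(S_t-Q_0)(m+b^2h)\rangle,$$
$$D^b=Q_1-S_1^b,\qquad Z_t=Q_1-tD^b .$$
Then $\nabla S_t^b(m)=\langle\nabla S_t(m+b^2h)\rangle$, and $D^b=D+O(b^2)$ on bounded sets. Both $S^b$ and $Z$ are smooth in $m$, with all $m$-derivatives locally Lipschitz in $t$. Both have Hessian at least $\nabla^2Q_0>0$.

For any such family $U_t$, the maps $m\mapsto\frac12\nabla U_t(m)\mp Jm$ are uniformly strongly monotone. Hence the maps $m\mapsto m_\pm=m\pm\frac12J\nabla U_t(m)$ are diffeomorphisms of $\mathbb R^{2n}$ with uniformly Lipschitz inverses. Since $m_++m_-=2m$, the correspondence $m_-\leftrightarrow m_+$ is uniformly bi-Lipschitz. A direct computation gives
$$\lambda(m_+)-\lambda(m_-)=d\big(\tfrac12m\cdot\nabla U_t-U_t\big)+\partial_tU_t\,dt.\tag{8}$$

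Given $(x,t)$, define $m,y,m',Y$ successively by
$$\hat x=m+\tfrac12J\nabla S_t^b(m),\qquad y=m-\tfrac12J\nabla S_t^b(m),$$
$$y=m'-\tfrac12J\nabla Z_t(m'),\qquad e^{\beta J}Y=m'+\tfrac12J\nabla Z_t(m').$$
For each $t$, the map $x\mapsto Y$ is a uniformly bi-Lipschitz symplectomorphism. Set
$$\sigma=\big(\tfrac12m\cdot\nabla S_t^b(m)-S_t^b(m)\big)-\big(\tfrac12m'\cdot\nabla Z_t(m')-Z_t(m')\big),$$
$$u=u_1+D^b(m'),\qquad u_1=\partial_tS_t^b(m)-F_t(\hat x).$$

The first identity in item 1 follows from (1) and (8). Its exterior derivative shows that $\partial_\theta+J\nabla(H+u)$ lies in the kernel of $Y^*\omega$. As $\partial_xY$ is invertible, the second identity follows.

At $t=0$ we have $S_0^b=Q_0$ and $Z_0=Q_1$. At $t=1$ we have $Z_1=S_1^b$, so $m'=m$. In both cases $Y=x$ and $\sigma=0$. Thus $Y$ and $\sigma$ are defined for $\theta\in S^1$. The rest of item 2 follows from Lemma 4(2), since replacing $S_t^b,Z_t$ by $Q_t,Q_1$ would give $Y=x$ and $\sigma=0$.

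**Localisation.** Let $z,\delta$ be as in Lemma 6, with $\delta\ge b$. That lemma gives
$$\nabla S_t^b(\mu(t))=p(t)+O(\delta),$$
$$\nabla Z_t(\mu(1))=p(1)+O(\delta)=\nabla Q_1(\mu(1))+O(\delta).$$
By the Lipschitz bounds above,
$$|x-\gamma_z(t)|\lesssim\delta\ \Longrightarrow\ |m-\mu(t)|+|m'-\mu(1)|+|Y-\gamma_z(0)|\lesssim\delta.\tag{9}$$
Since $x\mapsto Y$ is bi-Lipschitz, it follows conversely that
$$|Y-\gamma_z(0)|\lesssim\delta\ \Longrightarrow\ |x-\gamma_z(t)|\lesssim\delta.\tag{10}$$

**Items 3 and 4.** Put $P_h=m+b^2h+\frac12J\nabla S_t(m+b^2h)$. Then $\langle P_h\rangle=\hat x$. By Lemma 4(3) and Jensen's inequality,
$$u_1=\langle F_t(P_h)\rangle-F_t(\hat x)\ge0 .$$

Apply (9) with $\delta=r(x,t)$ and with $z$ a minimiser in the definition of $r$. Lemma 6 gives $|P_h-\hat x|\lesssim r$ and $0\le D(m')\lesssim r^2$. Subtracting the tangent plane of $F_t$ at $\hat x$, we get
$$u_1\lesssim r\operatorname*{osc}_{B(\hat x,Cr)}\nabla F_t\lesssim rE .$$
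The same $z$ and $\delta$ work at every $x'$ with $|x'-x|\le r$. This proves the upper bound in item 3.

Next take the orbit given by (4) for the point $m'$. Let $\zeta_0$ be its initial point, and put $\delta=b+\sqrt{D(m')}\lesssim r$. Then $s(\zeta_0)\le\delta$, and the controlled path of this orbit has $\mu(1)=m'$. The estimate for $\nabla Z_t(\mu(1))$ gives $Y=\gamma_{\zeta_0}(0)+O(\delta)$. By (10), $|x-\gamma_{\zeta_0}(t)|\lesssim\delta$.

This proves item 4. It also shows that $r\lesssim\delta$, and hence
$$u\ge D(m')-Cb^2\ge cr^2-C'b^2 .$$

**Item 5.** The level sets of $Y$ are graphs over the $\theta$-circle, and those meeting $N^{3/2}$ stay in $N^2$. Take any point of such a curve. Let $\delta$ be the value of $r$ there, and let $z$ be a minimiser. By (9) and (10), the whole curve is within $O(\delta)$ of $\gamma_z$.

By Lemma 7(3), $r$ is therefore constant along the curve up to a bounded factor, and $\int rE\,d\theta\lesssim\int r^2d\theta$. Since $x\mapsto Y$ preserves volume, Fubini's theorem gives item 5. ∎

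## 6. Gluing

On $\Sigma$ define
$$\rho=\sum_i r_i\mathbf 1_{N_i^{3/2}},\qquad \mathcal E=\sum_iE_i\mathbf 1_{N_i^{3/2}} .$$
By Lemma 7(2) and Proposition 8(5),
$$\rho\asymp r_i\ \text{ on }N_i^2,\qquad \int_\Sigma\rho\,\mathcal E\lesssim\int_\Sigma\rho^2.\tag{11}$$
We will compute $\operatorname{Vol}(\alpha)-\operatorname{Vol}(\alpha_0)$ up to an error $o(1)\int\rho\,\mathcal E$.

### 6.1. A localised volume difference

Let $\Pi_l$ denote the sum of all monomials of degree $l$ in its arguments. For a Lipschitz map $A$ from an open subset of $\Sigma$ to $\Sigma$, and a smooth function $\chi$ on $M$, put
$$\bar A=\mathfrak p\circ A,\qquad \nu_A=\alpha-A^*\alpha_0,$$
$$\Theta_A=\nu_A\wedge\Pi_n(d\alpha,A^*d\alpha_0),\qquad \Phi_\chi(A)=\int\chi(\bar A)\,\Theta_A .$$
The function $\chi(\bar A)$ will always have compact support in the domain of $A$. If $A:\Sigma\to\Sigma$ is smooth of degree one, Stokes' theorem makes the sum telescope:
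$$\int_\Sigma\Theta_A=\operatorname{Vol}(\alpha)-\operatorname{Vol}(\alpha_0).\tag{12}$$

Now let $A=(A^\tau)_{\tau\in[0,1]}$ be a homotopy defined in a chart, and form $\nu$ and $\Theta$ on the product with $[0,1]$. There $d\Theta=(d\alpha)^{n+1}-A^*(d\alpha_0)^{n+1}=0$. Hence
$$\Phi_\chi(A^1)-\Phi_\chi(A^0)=\int d(\chi\circ\bar A)\wedge\Theta .$$
This formula involves only first derivatives. It extends to Lipschitz homotopies by making them constant near the ends and mollifying.

Evaluate the integrand on the frame $\partial_\tau,X,\partial_{x_1},\dots,\partial_{x_{2n}}$. The form $d\alpha$ annihilates the first two vectors. Every other factor, except $\nu$, is pulled back by $\bar A$. So, if $|d\chi|\lesssim1$ and $|\partial_x\bar A|\lesssim1$,
$$\begin{aligned}|\Phi_\chi(A^1)-\Phi_\chi(A^0)|\lesssim\iint\Big(&|\nu(\partial_\tau)|\,|X\bar A|+|\nu(X)|\,|\partial_\tau\bar A|\\&+|\nu(\partial_x)|\,|\partial_\tau\bar A|\,|X\bar A|\Big).\end{aligned}\tag{13}$$

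Call a smooth map $A$ *admissible* if
$$\operatorname{dist}(A,\mathrm{id})=o(1),\qquad |dA|\lesssim1,\qquad |\nu_A|=o(1),$$
$$|dA(R_\alpha)-R_0|\lesssim\mathcal E,\qquad |\nu_A(R_\alpha)|\le o(1)\,\mathcal E .$$
Note that the vector $dA(R_\alpha)-R_0$ projects to $d\bar A(R_\alpha)$, and that $\alpha_0$ takes the value $-\nu_A(R_\alpha)$ on it.

### 6.2. Smoothing the local Zoll structures

In a chart define $G=(Y,\theta+\sigma)$, using adapted coordinates in the source and standard coordinates in the target. By Proposition 8(1),
$$\nu_G=u\,d\theta,\qquad \Theta_G=(n+1)\,u\,d\theta\wedge\omega^n.\tag{14}$$
We have no useful bound on $\nabla u$, so $G$ need not satisfy the admissibility estimates. We therefore mollify it at scale $r$.

First treat $\varepsilon\in(0,r]$ as an independent variable. Put
$$Y_h=Y(x+\varepsilon h,\theta),\qquad \sigma_h=\sigma(x+\varepsilon h,\theta).$$
Consider the map $(\langle Y_h\rangle,\theta+\langle\sigma_h\rangle)$ of the variables $(x,\theta,\varepsilon)$. Average Proposition 8(1) and use $\langle\lambda(x+\varepsilon h)\rangle=\lambda(x)$. This gives
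$$\nu=\big(\langle(H+u)(x+\varepsilon h,\theta)\rangle-H(x,\theta)\big)d\theta+\tfrac12\big\langle\omega(Y_h-\langle Y_h\rangle,dY_h)\big\rangle.\tag{15}$$
Thus $\nu$ is $O(\varepsilon)$ on $\partial_x$ and on $\partial_\varepsilon$. The first coefficient in (15) is $O(rE)$, by Proposition 8(3) and because $\langle h\rangle=0$.

The transport equation in Proposition 8(1) gives, for each component $Y^l$,
$$\begin{aligned}XY_h^l={}&\nabla Y^l(x+\varepsilon h)\cdot J\big(\nabla H(x)-\nabla H(x+\varepsilon h)\big)\\&+\operatorname{div}(uJ\nabla Y^l)(x+\varepsilon h).\end{aligned}$$
The first term is $O(E)$. Integrate the second by parts in $h$. For every weight $\psi(h)$ with bounded $C^1$-norm, we obtain
$$|\langle\psi\,XY_h\rangle|\lesssim E+rE/\varepsilon\lesssim rE/\varepsilon .$$
Apply this with $\psi=1$ and with the components of $(Y_h-\langle Y_h\rangle)/\varepsilon$. We find
$$|X\langle Y_h\rangle|\lesssim rE/\varepsilon,\qquad |\nu(X)|\lesssim rE .$$

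Now substitute $\varepsilon=\tau r(x,\theta)$. This gives a Lipschitz homotopy $G^\tau$ near $N^{3/2}$, with $G^0=G$. By the chain rule and Lemma 7(1),
$$\begin{gathered}|\partial_x\bar G^\tau|\lesssim1,\qquad |\partial_\tau\bar G^\tau|\lesssim r,\qquad |X\bar G^\tau|\lesssim E/\tau,\\ |\nu(\partial_x)|\lesssim\tau r,\qquad |\nu(\partial_\tau)|\lesssim\tau r^2,\qquad |\nu(X)|\lesssim rE.\end{gathered}\tag{16}$$
Each term in the integrand of (13) is therefore $O(r^2E)$.

In chart $i$, mollify $G_i^1$ in all variables at a sufficiently small constant scale, and call the result $A_i$. The bounds in (16) for $\tau=1$ in the directions $\partial_x$ and $X$ persist, because their right sides are continuous and positive. Hence $A_i$ is admissible on $N_i^{3/2}$.

We choose the scale so small that the map changes by at most $b^3$, and each $\Phi_\varphi$ by at most $b^3\|\varphi\|_{C^1}$. This is possible because the derivatives converge boundedly almost everywhere. Then, for every $\varphi$ with $\|\varphi\|_{C^1}\lesssim1$ supported within $o(1)$ of $\mathfrak p(N_i^1)$,
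$$\Phi_\varphi(A_i)=\Phi_\varphi(G_i)+o(1)\int\rho\,\mathcal E.\tag{17}$$

### 6.3. A global admissible map

Admissibility is preserved by averaging, in the following sense. Let $\Gamma(\zeta_1,\dots,\zeta_l)$ be a fixed smooth $\Sigma$-valued map defined near a portion of the diagonal. Suppose it is equivariant for the diagonal circle action, restricts to the identity on the diagonal, and has differential $\sum_jc_j\,d\zeta_j$ there, where $\sum c_j=1$.

If $A_1,\dots,A_l$ are admissible, then so is $A=\Gamma(A_1,\dots,A_l)$. Indeed, at the relevant points
$$\Gamma^*\alpha_0=\sum_jc_j\operatorname{pr}_j^*\alpha_0+o(1),$$
and by equivariance
$$dA(R_\alpha)-R_0=d\Gamma\big((dA_j(R_\alpha)-R_0)_j\big).$$
These two formulas give the last three admissibility estimates, and the first two are clear.

By the Mostow–Palais theorem, $\Sigma$ embeds equivariantly in a Euclidean space with an orthogonal circle action. Let $\operatorname{Pr}$ be the nearest-point projection onto $\Sigma$. Take a fixed partition of unity $(\chi_i)$ on $M$ subordinate to the interiors of the sets $\mathfrak p(N_i^1)$. Define
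$$A=\operatorname{Pr}\left(\frac{\sum_i\chi_i(\bar A_i)A_i}{\sum_i\chi_i(\bar A_i)}\right):\Sigma\to\Sigma .$$
Locally this is one of finitely many averages of the above kind. So $A$ is admissible. It has degree one, being $C^0$-close to the identity.

### 6.4. Comparing the global map with the local ones

Fix a chart $i$ and work near its core. Define
$$\Psi(w,\theta)=\phi_0^\theta\big(A(w,0)\big),$$
where the argument of $\Psi$ is read in standard coordinates and that of $A$ in adapted coordinates. The map $\Psi$ is equivariant, is $o(1)$-close to the identity, and has $|d\Psi|\lesssim1$. Moreover
$$\Psi^*\alpha_0=\alpha_0-\mathfrak p^*\eta,$$
where $\eta$ is the restriction of $\nu_A$ to the slice $\theta=0$. In particular $|\eta|=o(1)$.

It follows that $A'=\Psi\circ A_i$ is admissible, with $\nu_{A'}=\nu_{A_i}+\bar A_i^*\eta$. Let $\varphi_i\ge0$ be the function on $M$ defined by $\varphi_i\circ\mathfrak p=\chi_i\circ\mathfrak p\circ\Psi$, extended by zero. Then $\varphi_i=\chi_i+o(1)$ and $|d\varphi_i|\lesssim1$.

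**From $A_i$ to $A'$.** For any one-forms $\alpha,\alpha_1,\alpha_2$,
$$\begin{aligned}&(\alpha-\alpha_2)\wedge\Pi_n(d\alpha,d\alpha_2)-(\alpha-\alpha_1)\wedge\Pi_n(d\alpha,d\alpha_1)\\&\quad=(\alpha_1-\alpha_2)\wedge\Pi_n(d\alpha_1,d\alpha_2)\\&\qquad+d\big[(\alpha-\alpha_1)\wedge(\alpha_1-\alpha_2)\wedge\Pi_{n-1}(d\alpha,d\alpha_1,d\alpha_2)\big].\end{aligned}$$
This follows from the polynomial identity $\Pi_n(x,z)-\Pi_n(x,y)=(z-y)\Pi_{n-1}(x,y,z)$.

Take $\alpha_1=A_i^*\alpha_0$ and $\alpha_2=A'^*\alpha_0$, so that $\alpha_1-\alpha_2=\bar A_i^*\eta$. The first term on the right vanishes, being the pullback of a $(2n+1)$-form on $M$. Multiply by $\chi_i(\bar A')=\varphi_i(\bar A_i)$, integrate by parts, and evaluate on the frame $X,\partial_x$. By (16),
$$\begin{aligned}|\Phi_{\chi_i}(A')-\Phi_{\varphi_i}(A_i)|&\lesssim\|\eta\|_{C^0}\int\big(|\nu_{A_i}(X)|+|\nu_{A_i}(\partial_x)|\,|X\bar A_i|\big)\\&\le o(1)\int\rho\,\mathcal E.\end{aligned}\tag{18}$$

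**From $A'$ to $A$.** Fix a point $\zeta$ near the core, and write $\rho=\rho(\zeta)$. Write $z\sim z'$ if $z$ and $z'$ are joined by a path of length $O(\rho)$ on which $\int\alpha_0=o(1)\rho$. This relation is preserved by $\phi_0^t$, by $\Psi$, and by a bounded number of concatenations. We claim that
$$A(\zeta)\sim A'(\zeta).$$

Proposition 8(4) gives a path $c:[0,1]\to\Sigma$ from $\zeta_0$ to $\zeta$, consisting of a piece of the arc of $\zeta_0$ followed by a segment of length $O(\rho)$. On the Reeb piece, $\int\mathcal E\lesssim\rho$. To see this, apply Lemma 7(3) to the $j$-arc of $\zeta_0$ for every $j$ such that the piece meets $N_j^{3/2}$. This is allowed because $s_j(\zeta_0)\lesssim\rho$, by (5). By Lemma 3, the part not covered by the $j$-arc has length $O(\rho)$.

Let $t(l)=\int_{c|[0,l]}\alpha$. For any admissible map $A''$, the path
$$l\longmapsto\phi_0^{t(1)-t(l)}\big(A''(c(l))\big)$$
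then has length $O(\rho)$, and its $\alpha_0$-integral is $-\int_c\nu_{A''}=o(1)\rho$. Hence
$$A(\zeta)\sim\phi_0^{t(1)}A(\zeta_0),\qquad A'(\zeta)\sim\phi_0^{t(1)}A'(\zeta_0).$$

Since $r_i(\zeta_0)\lesssim\rho$, the path $\tau\mapsto G_i^\tau(\zeta_0)$ and (16) give $A_i(\zeta_0)\sim G_i(\zeta_0)$. (The estimates in the direction $\partial_\tau$ hold on every slice.) Also $\Psi(G_i(\zeta_0))=A(\zeta_0)$, by Proposition 8(2). Therefore $A'(\zeta_0)\sim A(\zeta_0)$, and the claim follows.

Join $A'$ to $A$ by the straight homotopy in standard coordinates. Its maps are uniformly admissible, by §6.3. Its tracks have length $O(\rho)$. By the claim and Stokes' theorem, their $\alpha_0$-integrals are $o(1)\rho+O(\rho^2)=o(1)\rho$. Since $\alpha_0$ is constant on the velocity of a straight segment, $\nu(\partial_\tau)=o(1)\rho$.

Every term in the integrand of (13) is thus $o(1)\rho\,\mathcal E$. Hence
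$$\Phi_{\chi_i}(A)=\Phi_{\chi_i}(A')+o(1)\int\rho\,\mathcal E.\tag{19}$$

## 7. Proofs of the main results

### Proof of Theorem 1(a)

Combine (17), (18) and (19), and sum over $i$. By (11), (12) and (14),
$$\operatorname{Vol}(\alpha)-\operatorname{Vol}(\alpha_0)=(n+1)\sum_i\int\varphi_i(\bar G_i)\,u_i\,d\theta\wedge\omega^n+o(1)\int_\Sigma\rho^2.\tag{20}$$
The weights $\varphi_i(\bar G_i)$ are nonnegative and have sum $1+o(1)$. By Proposition 8(3) and (11), for all late terms of the sequence and all small $b$,
$$\operatorname{Vol}(\alpha)-\operatorname{Vol}(\alpha_0)\ge c\int_\Sigma\rho^2-Cb^2 .$$
Fix such a term and let $b\to0$. Writing $\rho_0$ for the function $\rho$ with $b=0$, we get
$$\operatorname{Vol}(\alpha)-\operatorname{Vol}(\alpha_0)\ge c\int_\Sigma\rho_0^2\ge0 .$$
Since $T=T_0=1$, this is the required inequality.

If equality holds, the continuous functions $r_i-b$ vanish on the cores. Every point then lies on a loop $\gamma_z^\circ$ with $s(z)=0$. By (5), this loop is a simple closed Reeb orbit of period $1$. So $\alpha$ is Zoll.

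Conversely, suppose $\alpha$ is Zoll. Its period is $T=1$, so every arc is closed with $\mathcal A=0$. Then $r_i=b$ and $|u_i|\lesssim b$. The right side of (20) tends to $0$ as $b\to0$, so equality holds. ∎

### Proof of Theorem 1(b)

Now $\nabla^2H\le\kappa_1+o(1)$ in each chart. Let $x^*$ be the complex conjugate of $x$, and put $H^\sharp(x,\theta)=-H(x^*,\theta)$. Then $\nabla^2H^\sharp\ge-\kappa_1-o(1)$.

Conjugation carries $\lambda-H\,d\theta$ to $-(\lambda-H^\sharp d\theta)$. It therefore matches the arcs of the two Hamiltonians, with $\mathcal A^\sharp=-\mathcal A$ and $|v^\sharp|=|v|$. In particular Lemma 3 holds for $\mathcal A^\sharp$, and §§3–5 apply to the Hamiltonians $H^\sharp$.

Proposition 5 gives a closed orbit of $\alpha$ with period $T=1+\mathcal A_*^\sharp$, which we again normalise to $1$. From the output of Proposition 8, define
$$Y(x,\theta)=Y^\sharp(x^*,\theta)^*,\quad \sigma(x,\theta)=-\sigma^\sharp(x^*,\theta),\quad u(x,\theta)=-u^\sharp(x^*,\theta).$$
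These satisfy Proposition 8 for $H$, except that the lower bound on $u$ is replaced by $u\le-cr^2+Cb^2$.

Section 6 uses only the bound on $|u|$. So (20) holds, and gives
$$\operatorname{Vol}(\alpha)-\operatorname{Vol}(\alpha_0)\le-c\int_\Sigma\rho_0^2 .$$
The equality case is treated as before. ∎

### Proof of Corollary 2

The capacity $c_{\rm EHZ}$ is Hausdorff-continuous on convex bodies. For a smooth body it equals the least period of a closed Reeb orbit on the boundary [HZ].

Approximate $\Omega$ by a finite intersection of balls $B(c_l,R)$, chosen symmetrically if $\Omega=-\Omega$. Approximate that intersection by the sets
$$\Big\{x:\ \frac1j\log\sum_l e^{\,j|x-c_l|^2}\le R^2\Big\},\qquad j\to\infty .$$
The defining function has Hessian at least $2$, and its gradient has norm at most $2R$ on the set. So we may assume that $\partial\Omega$ is smooth, with principal curvatures at least $1/R$.

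Let $\varrho$ be the radial function of $\Omega$, and let $g_0$ be the round metric on $S^{2n+1}$. The contact form on $\partial\Omega$ pulls back to $f\alpha_0$, where $f=\varrho^2$ and $\alpha_0=\lambda|_{S^{2n+1}}$. Here
$$T_0=\pi,\qquad \rho_{\rm sys}(\alpha_0)=1,\qquad \operatorname{Vol}(f\alpha_0)=(n+1)!\operatorname{vol}(\Omega),$$
and $g_0=g_\xi+4\alpha_0\otimes\alpha_0$ for the standard complex structure.

As $\delta_0\to0$, convexity gives $\varrho\to1$ in $C^1$. The curvature bound reads
$$\frac{\varrho^2g_0+2\,d\varrho\otimes d\varrho-\varrho\nabla^2\varrho}{\sqrt{\varrho^2+|d\varrho|^2}}\ge\frac1R\big(\varrho^2g_0+d\varrho\otimes d\varrho\big).$$
It follows that
$$\nabla^2f\le\big(2(1-1/R)+o(1)\big)g_0 .$$

If $R<2$, then $2(1-1/R)\,T_0<\pi$, and Theorem 1(a) gives (V).

If $\Omega=-\Omega$, both forms descend to $\mathbb{RP}^{2n+1}$, where $T_0=\pi/2$. Then $2(1-1/R)\,T_0<\pi$ for every $R$. Theorem 1(a) gives a closed orbit in the quotient with
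$$(2T)^{n+1}\le(n+1)!\operatorname{vol}(\Omega).$$
Its double lifts to a closed orbit on $\partial\Omega$, so $c_{\rm EHZ}(\Omega)\le2T$. This proves (V). ∎
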